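\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

\title[A short proof of sharp growth estimates]{A short proof of the sharp growth estimates for subsolutions of quasilinear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Al\'ias, Colombo and Rigoli on the $L^q$ growth of subsolutions of
\[
	\dive A(x,u,\nabla u)=V|u|^{p-2}u
\]
on a complete Riemannian manifold, where $A$ is weakly-$p$-coercive and possibly degenerate. One test function gives a weighted Hardy inequality, and one radial function inserted in that inequality gives all the estimates. For critically decaying potentials the proof also improves the original lower bound to the optimal one, which settles a question left open by those authors.
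\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a complete Riemannian manifold and $\lambda>0$. Colombo, Mari and Rigoli \cite[Lemma 8]{cmr} showed that if $u$ is positive somewhere and $\Delta u\geq\lambda u$ on $\{u>0\}$, then the integral of $u_+^2$ over geodesic balls $B_R$ grows at least exponentially in $R$. Al\'ias, Colombo and Rigoli \cite{acr} determined the best rate, which is $2\sqrt\lambda$. They also extended the result to other exponents, to quasilinear operators, and to continuous potentials $V>0$ such that
\begin{equation}\tag{$V_{\lambda,\mu}$}\label{V}
	\begin{array}{ll}
		V\geq\lambda & \quad\text{if }\mu=0,\\[0.15cm]
		\displaystyle\liminf_{x\to\infty}\,\dist(x,o)^\mu V(x)\geq\lambda\quad\text{for some }o\in M & \quad\text{if }\mu>0.
	\end{array}
\end{equation}

The purpose of this paper is to give a much shorter proof of their main theorem. The proof yields more when the decay of $V$ is critical. For example, suppose that $\Delta u\geq Vu$ on $\{u>0\}$, with $u_+\not\equiv0$ and $\mu=2$. For every $q>1$ we obtain
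\[
	\liminf_{R\to+\infty}\frac{1}{\log R}\log\int_{B_R}u_+^q\geq 2+2\sqrt{(q-1)\lambda},
\]
where \cite{acr} has the smaller bound $1+\sqrt{1+4(q-1)\lambda}$.

The general statement concerns operators $Lu=\dive A(x,u,\nabla u)$ that are \emph{weakly-$p$-coercive with constant $k>0$}. This means that
\begin{equation}\label{coer}
	|A(x,s,\xi)|^{p'}\leq k^{p'}\langle A(x,s,\xi),\xi\rangle\qquad\forall\,x\in M,\ s\in\R,\ \xi\in T_xM,
\end{equation}
where $1<p<+\infty$ and $p'=p/(p-1)$. The model is the $p$-Laplacian, for which $k=1$.

\begin{theorem}\label{main}
Let $M$ be a complete Riemannian manifold and let $L$ be weakly-$p$-coercive with constant $k$. Let $V:M\to(0,+\infty)$ be continuous and satisfy \eqref{V} with $\lambda>0$ and $\mu\in[0,p]$. Suppose that $u\in W^{1,p}_\loc(M)$ and $s_0\geq0$ are such that $\Omega_{s_0}:=\{u>s_0\}$ has positive measure and
\[
	Lu\geq Vu^{p-1}\qquad\text{weakly on }\Omega_{s_0}.
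\]
Fix $x_0\in M$ and $q>p-1$, and put
\[
	C_0:=\frac{p(q-p+1)^{1/p'}}{(p-1)^{1/p'}}\,\frac{\lambda^{1/p}}{k}.
\]
Then
\begin{alignat}{2}
	\label{sub}
	\liminf_{R\to+\infty}\frac{1-\frac{\mu}{p}}{R^{1-\frac{\mu}{p}}}\log\int_{B_R(x_0)}(u-s_0)_+^q&\geq C_0&&\qquad\text{if }\mu<p,\\
	\label{crit}
	\liminf_{R\to+\infty}\frac{1}{\log R}\log\int_{B_R(x_0)}(u-s_0)_+^q&\geq C_0+p&&\qquad\text{if }\mu=p.
\end{alignat}
\end{theorem}

\begin{remark}
Theorem \ref{main} contains the main theorem of \cite{acr} in both its forms (Theorems 4 and 13 there). For $\mu<p$ the conclusions coincide. For $\mu=p$, the bound $C_0+p$ is proved in \cite{acr} only when the lower limit in \eqref{crit} is a limit. The general bound given there is the root $C_1>p$ of $C_1^{1/p}(C_1-p)^{1/p'}=C_0$, and its sharpness is left open. Since
\[
	C_1-p<C_1^{1/p}(C_1-p)^{1/p'}=C_0,
\]
inequality \eqref{crit} implies both assertions and shows that $C_1$ is never sharp.
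\end{remark}

Write $w=(u-s_0)_+$. The proof in \cite{acr} begins with three lemmas on Caccioppoli-type inequalities, which involve successive truncations and distinguish $q\leq p$ from $q>p$. It then derives a differential inequality coupling $\int_{B_R}w^q$ with a weighted energy. Each of the three conclusions needs its own auxiliary function, from which the energy has to be removed after integration. Our proof involves no energy function and no differential inequality in $R$. It has two steps.
\begin{enumerate}
	\item Testing the equation once gives the Hardy inequality
	\begin{equation}\label{hardy}
		\kappa^p\int_M V\eta^p\,w^q\leq\int_M|\nabla\eta|^p\,w^q,\qquad\kappa:=\frac{C_0}{p\lambda^{1/p}},
	\end{equation}
	for compactly supported Lipschitz functions $\eta\geq0$. The same test function serves for all $q>p-1$, whether or not $u$ is locally bounded.
	\item We let $\eta$ decrease across a long annulus at a rate for which $|\nabla\eta|^p\leq\kappa^pV\eta^p$. That annulus then drops out of \eqref{hardy}, and what remains is the growth estimate, for every $\mu\in[0,p]$.
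\end{enumerate}

Both steps have precedents. For $L=\Delta$, inequality \eqref{hardy} is due to Bisterzo, Farina and Pigola \cite[Proposition 2.2]{bfp}, who iterate it with linear cut-offs and obtain a non-sharp rate for $\mu<2$. For general $L$ and $u_+\in L^q_\loc(M)$ it follows from the endpoint case $\eps=1$ of \cite[Lemma 11]{acr}, a lemma used in the proof of the main theorem there only to control the energy. Related inequalities for $p$-subharmonic functions are in \cite{dd}. The second step is the exponential weight method of Agmon \cite{agmon} and Brooks \cite{brooks}, developed for weighted Poincar\'e inequalities by Li and Wang \cite{lw}. Closest to the critical case is Lansade \cite[Proposition 5.2]{lansade}, where a radial test function turns an $L^2$ Hardy inequality for a doubling measure into a polynomial lower bound on volume growth. What we add is the direct proof of \eqref{hardy}, and the observation that this classical method, applied to the measure with density $w^q$, gives the whole theorem with optimal constants. None of these results is used below.

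Section \ref{sec2} fixes the notation. Section \ref{sec3} contains the proof of Theorem \ref{main} and an example of equality in \eqref{crit}. Section \ref{sec4}, which is not needed for Theorem \ref{main}, shows that the same test function also gives the result of \cite{acr} on the inequality $Lu\geq0$.

\section{Definitions and notation}\label{sec2}

We work in the setting of \cite[Section 2]{acr}. Manifolds are connected and have no boundary. The map $A$ assigns a vector $A(x,s,\xi)\in T_xM$ to each $x\in M$, $s\in\R$ and $\xi\in T_xM$. In local charts it is measurable in $x$ and, for a.e.\ $x$, continuous in $(s,\xi)$. Condition \eqref{coer} is equivalent to the pair of conditions $\langle A,\xi\rangle\geq0$ and $|A|\leq k\langle A,\xi\rangle^{(p-1)/p}$ imposed there. The terminology comes from \cite{dm}.

For $u\in W^{1,p}_\loc(M)$ and $s_0\in\R$ we write
\[
	A_u:=A(x,u,\nabla u),\qquad w:=(u-s_0)_+,\qquad\Omega_{s_0}:=\{u>s_0\}.
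\]
By \eqref{coer} and the Cauchy--Schwarz inequality, $|A_u|\leq k^p|\nabla u|^{p-1}\in L^{p'}_\loc(M)$. Let $D^+(\Omega_{s_0})$ be the set of compactly supported functions $0\leq\varphi\in W^{1,p}(M)$ such that $\varphi$ and $\nabla\varphi$ vanish a.e.\ outside $\Omega_{s_0}$. For a measurable $f\geq0$ on $\Omega_{s_0}$, the statement ``$Lu\geq f$ weakly on $\Omega_{s_0}$'' means that
\begin{equation}\label{weak}
	\int_{\Omega_{s_0}}f\varphi\leq-\int_{\Omega_{s_0}}\langle A_u,\nabla\varphi\rangle\qquad\forall\,\varphi\in D^+(\Omega_{s_0}).
\end{equation}
We shall use the elementary chain rule \cite[Lemma 7.5]{gt}: if $F\in C^1(\R)$ has bounded derivative and $v\in W^{1,p}_\loc(M)$, then $F(v)\in W^{1,p}_\loc(M)$ and $\nabla F(v)=F'(v)\nabla v$.

Given $x_0\in M$, we put $\rho:=\dist(\cdot,x_0)$ and $B_R:=\{\rho<R\}$. The function $\rho$ is Lipschitz with $|\nabla\rho|=1$ a.e., and the balls $B_R$ are relatively compact when $M$ is complete. Given $q>p-1$, we put
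\[
	\beta:=\frac{q}{p-1}-1>0,\qquad\kappa:=\frac{\beta^{1/p'}}{k},
\]
so that $C_0=p\kappa\lambda^{1/p}$, in agreement with \eqref{hardy}.

\section{Proof of the main theorem}\label{sec3}

Formally, \eqref{hardy} comes from testing with $\eta^pw^{q-p+1}$. This function need not be admissible, because $s^{q-p+1}$ may fail to be Lipschitz at $0$ or at $+\infty$. We write the power as $(s^{-\beta})^{1-p}$ and add a small decreasing term inside the bracket. This repairs both ends at once, and the error it creates has a favourable sign.

\begin{lemma}\label{lem}
Let $L$ be weakly-$p$-coercive with constant $k$, and let $u\in W^{1,p}_\loc(M)$ satisfy $Lu\geq f\geq0$ weakly on $\Omega_{s_0}$. Then for every $q>p-1$ and every compactly supported Lipschitz function $\eta\geq0$,
\begin{equation}\label{hardyf}
	\kappa^p\int_{\Omega_{s_0}}f\,w^{q-p+1}\eta^p\leq\int_M w^q|\nabla\eta|^p.
\end{equation}
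\end{lemma}

\begin{proof}
For $\eps>0$ define
\[
	F_\eps(s):=\bigl(s^{-\beta}+\eps e^{1/s}\bigr)^{1-p}\quad\text{for }s>0,\qquad F_\eps(s):=0\quad\text{for }s\leq0.
\]
For $s>0$ we have $F_\eps(s)\nearrow s^{q-p+1}$ as $\eps\searrow0$, and
\begin{equation}\label{Fprime}
	F_\eps'(s)=(p-1)\Bigl(\beta s^{-\frac{q}{p-1}}+\eps s^{-2}e^{1/s}\Bigr)F_\eps(s)^{p'}.
\end{equation}
Since $F_\eps(s)^{p'}\leq\eps^{-p}e^{-p/s}$ and $p>1$, both $F_\eps$ and $F_\eps'$ tend to $0$ as $s\to0^+$, and $F_\eps'$ tends to $0$ as $s\to+\infty$. Hence $F_\eps\in C^1(\R)$ has bounded derivative, and $\varphi:=\eta^pF_\eps(u-s_0)$ belongs to $D^+(\Omega_{s_0})$.

Put $X:=\eta^{p-1}F_\eps(w)|A_u|$. Almost everywhere on $\Omega_{s_0}$,
\begin{equation}\label{point}
\begin{split}
	-\langle A_u,\nabla\varphi\rangle
	&\leq pX|\nabla\eta|-k^{-p'}\eta^pF_\eps'(w)|A_u|^{p'}\\
	&\leq pX|\nabla\eta|-(p-1)\bigl(\kappa w^{-q/p}X\bigr)^{p'}\\
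	&\leq\kappa^{-p}w^q|\nabla\eta|^p.
\end{split}
\end{equation}
The first line follows from the Cauchy--Schwarz inequality and \eqref{coer}. In the second we dropped the term $\eps s^{-2}e^{1/s}$ from \eqref{Fprime} and used $\beta k^{-p'}=\kappa^{p'}$. The third is Young's inequality $pyz\leq y^p+(p-1)z^{p'}$ with $y=\kappa^{-1}w^{q/p}|\nabla\eta|$ and $z=\kappa w^{-q/p}X$. Now \eqref{weak} gives
\[
	\kappa^p\int_{\Omega_{s_0}}f\,F_\eps(w)\,\eta^p\leq\int_Mw^q|\nabla\eta|^p,
\]
and \eqref{hardyf} follows by monotone convergence as $\eps\searrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $w^q\in L^1_\loc(M)$, for otherwise the integrals in \eqref{sub} and \eqref{crit} are infinite for large $R$. As $s_0\geq0$, we have $u\geq w$ on $\Omega_{s_0}$. So Lemma \ref{lem} applies with $f=Vw^{p-1}$ and gives \eqref{hardy}.

Fix $\ell\in(0,\lambda)$ and put $a:=\kappa\ell^{1/p}$. By \eqref{V}, the triangle inequality and $|\Omega_{s_0}|>0$, we can choose $r>0$ so large that
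\[
	V\geq\ell\rho^{-\mu}\quad\text{on }M\setminus B_r,\qquad I:=\kappa^p\int_{B_r}Vw^q>0.
\]
Let $\tau(t):=\int_r^ts^{-\mu/p}\,\di s$. For $R>r$ and $h>0$ define
\[
	\eta:=\begin{cases}
		1&\text{on }B_r,\\[0.1cm]
		e^{-a\tau(\rho)}&\text{on }B_R\setminus B_r,\\[0.1cm]
		e^{-a\tau(R)}\Bigl(1-\dfrac{\rho-R}{h}\Bigr)_+&\text{on }M\setminus B_R.
	\end{cases}
\]
This function is Lipschitz, and its support is compact because $M$ is complete. Inserting it in \eqref{hardy}, and discarding the integral over $M\setminus B_R$ on the left, we get
\[
	I+\int_{B_R\setminus B_r}\kappa^pV\eta^p\,w^q\leq\int_{B_R\setminus B_r}|\nabla\eta|^p\,w^q+\frac{e^{-pa\tau(R)}}{h^p}\int_{B_{R+h}\setminus B_R}w^q.
\]
The two integrals over $B_R\setminus B_r$ are finite, and a.e.\ on that set
\[
	|\nabla\eta|^p=a^p\rho^{-\mu}\eta^p\leq\kappa^pV\eta^p.
\]
Therefore
\begin{equation}\label{annulus}
	\int_{B_{R+h}\setminus B_R}w^q\geq I\,h^p\,e^{pa\tau(R)}\qquad\forall\,R>r,\ h>0.
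\end{equation}

If $\mu<p$, take $h=1$. Since $(1-\frac{\mu}{p})\,\tau(R)\sim(R+1)^{1-\mu/p}$ as $R\to+\infty$, the lower limit in \eqref{sub} is at least $pa$. If $\mu=p$, take $h=R$. Then $\tau(R)=\log(R/r)$, so
\[
	\int_{B_{2R}}w^q\geq I\,r^{-pa}R^{pa+p}\qquad\forall\,R>r,
\]
and the lower limit in \eqref{crit} is at least $pa+p$. Finally, $pa\to p\kappa\lambda^{1/p}=C_0$ as $\ell\to\lambda$.
\end{proof}

\begin{remark}
If $V\geq\lambda\rho^{-\mu}$ outside a compact set, the proof works with $\ell=\lambda$, and \eqref{annulus} holds with $pa=C_0$. In particular, a weak solution $u\in W^{1,p}_\loc(M)$ of $Lu=\lambda|u|^{p-2}u$ on a complete manifold vanishes a.e.\ as soon as
\[
	\liminf_{R\to+\infty}e^{-C_0R}\int_{B_{R+1}\setminus B_R}|u|^q=0.
\]
To see this, apply \eqref{annulus} with $s_0=0$ to $u$ and to $-u$, in the latter case with the map $-A(x,-s,-\xi)$, which also satisfies \eqref{coer}. This strengthens the Liouville theorem \cite[Theorem 7]{acr}.
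\end{remark}

The model surfaces in \cite[Section 3]{acr} show that the constants in \eqref{sub} and \eqref{crit} cannot be increased. Because \eqref{crit} improves the earlier bound, we include the computation for $\mu=p$. Let $L=\Delta_p$, so that $k=1$. Given $\lambda>0$ and $q>p-1$, put
\[
	c:=(\lambda/\beta)^{1/p},\qquad b:=\beta c-(p-1)(c-1).
\]
Give $\R^2$ a smooth complete metric $\di\rho^2+g(\rho)^2\di\theta^2$ with $g(t)=t^b$ for $t\geq1/2$. On $\{\rho>1/2\}$,
\[
	\Delta_p(\rho^c)=c^{p-1}\rho^{-b}\,\partial_\rho\bigl(\rho^{\beta c}\bigr)=\lambda\rho^{-p}(\rho^c)^{p-1}.
\]
Thus $u=(\rho^c-1)_+$ satisfies the hypotheses of Theorem \ref{main} with $s_0=0$ and $V=\lambda\max\{1,\rho\}^{-p}$. Moreover $qc+b+1=p\beta c+p=C_0+p$, so $\int_{B_R}u^q$ is asymptotic to a positive multiple of $R^{C_0+p}$ and equality holds in \eqref{crit}. Multiplying $L$ and $V$ by $k^p$ gives examples for any coercivity constant $k$.

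\section{The case $Lu\geq0$}\label{sec4}

When $f=0$, inequality \eqref{hardyf} says nothing. However, the term dropped in its proof is positive wherever $A_u\neq0$ in $\Omega_{s_0}$. Keeping that term and using the standard radial test functions for capacity, we recover \cite[Theorem 6]{acr}, which extends work of Rigoli and Setti \cite{rs}.

\begin{theorem}
Let $M$ be complete and non-compact, let $L$ be weakly-$p$-coercive, and let $u\in W^{1,p}_\loc(M)$ satisfy $Lu\geq0$ weakly on $\Omega_{s_0}$ for some $s_0\in\R$. Suppose that for some $x_0\in M$ and $q>p-1$ the function $m(s):=\int_{\partial B_s}w^q\in[0,+\infty]$ satisfies
\[
	\int_r^{+\infty}m(s)^{-\frac1{p-1}}\,\di s=+\infty\qquad\forall\,r>0.
\]
Then $A_u=0$ a.e.\ on $\Omega_{s_0}$. If in addition $A(x,s,\xi)\neq0$ whenever $\xi\neq0$, then $w$ is a.e.\ constant.
\end{theorem}

\begin{proof}
Take $\eps=1$ in the proof of Lemma \ref{lem} and retain the term dropped in the second line of \eqref{point}. This gives
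\begin{equation}\label{rest}
	\kappa^p\int_{\Omega_{s_0}}E\,\eta^p\leq\int_Mw^q|\nabla\eta|^p,\qquad E:=(p-1)k^{-p'}w^{-2}e^{1/w}F_1(w)^{p'}|A_u|^{p'}.
\end{equation}
Fix $r>0$. For integers $n>r$ let
\[
	\psi_n:=\min\bigl\{n,m^{-\frac1{p-1}}\bigr\}\mathbf 1_{(r,n)},\qquad J_n:=\int_r^n\psi_n(s)\,\di s.
\]
Then $J_n\to+\infty$ by monotone convergence, and $\psi_n^p\,m\leq\psi_n$ with the convention $0\cdot\infty=0$. For large $n$ the function $\eta_n:=J_n^{-1}\int_\rho^{+\infty}\psi_n(s)\,\di s$ is Lipschitz, has compact support and equals $1$ on $B_r$. By \eqref{rest} and the co-area formula,
\[
	\kappa^p\int_{\Omega_{s_0}\cap B_r}E\leq J_n^{-p}\int_r^n\psi_n(s)^p\,m(s)\,\di s\leq J_n^{1-p}\longrightarrow0.
\]
As $r$ is arbitrary, $E$ vanishes a.e.\ on $\Omega_{s_0}$, and hence so does $A_u$. Under the additional hypothesis this gives $\nabla w=\mathbf 1_{\Omega_{s_0}}\nabla u=0$ a.e., so $w$ is a.e.\ constant because $M$ is connected.
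\end{proof}

\end{document}
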